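# Asymptotic Stability of the Kinks of the Elliptic Sine-Gordon Family

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that the kinks of the Khare–Saxena elliptic sine-Gordon equation are asymptotically stable, under all small perturbations in the energy space, for every modulus $0<m<1$ outside a countable set. For $m>1/2$ this includes a second kink, which we give in closed form. The number of internal modes diverges as $m\to1$, so their damping involves Fermi golden rules of arbitrarily high order. We verify all of them analytically.

## 1 Introduction

A disturbed sine-Gordon (SG) kink need not recover its shape, because the SG equation has arbitrarily small wobbling motions which never radiate [2]. Khare and Saxena [1] recently placed this equation in the family

$$\phi_{tt}-\phi_{xx}+V'(\phi)=0,\qquad V(\phi)=\frac{\mathrm{cn}(\phi,m)}{\mathrm{dn}^2(\phi,m)},\tag{1}$$

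which runs from SG at $m=0$ to sinh-Gordon at $m=1$. They found a kink for each $0<m<1$, with exponential tails unless $m=1/2$, and inferred linear stability from its nodeless zero mode. This leaves open whether these kinks can also wobble forever.

Our aim is to answer that question for the full nonlinear equation. Call a kink $H$ *asymptotically stable* if the following holds whenever $\|\phi(0)-H\|_{H^1}+\|\phi_t(0)\|_{L^2}$ is small enough. There are a velocity $c_+$ and a $C^1$ path $y(t)$, with $\dot y\to c_+$, such that as $t\to\infty$

$$(\phi,\phi_t)(t,y(t)+\cdot)\to\big(H(\gamma_+\cdot),-c_+\gamma_+H'(\gamma_+\cdot)\big),\qquad\gamma_+=(1-c_+^2)^{-1/2},$$

in $H^1\times L^2$ of every bounded interval. No symmetry of the perturbation is assumed.

**Theorem.**

1. *For every $0<m<1/2$ the kink has no internal mode and is asymptotically stable.*
2. *For $1/2<m<1$ there are exactly two kinks $H_\pm$ up to symmetries, $H_+$ being the one in [1]. For every $1/2<m\le3/4$, $H_+$ has no internal mode and is asymptotically stable.*
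3. *As $m\to1$, each of $H_\pm$ has $\frac1\pi\log\frac1{1-m}+O(1)$ internal modes. Both kinks are asymptotically stable for every $1/2<m<1$ outside a countable set.*

The general criterion of Kowalczyk, Martel, Muñoz and Van Den Bosch [3] requires a repulsive partner potential, and it fails for all the kinks in the Theorem. Internal modes have been treated under odd perturbations [4, 5, 6], and Chen, Li and Yang [7] treat moving kinks with one mode. They also report a preprint of Kowalczyk and Martel on several modes, which we have not seen. The criteria in [5, 6, 7] assume a form of repulsivity and the Fermi golden rule [8], and in [6] also nonresonance of the frequencies. The golden rule is verified in [4, 7] for the second harmonic of a single mode.

Here unboundedly many modes and harmonics occur. The main new step is to verify nonresonance and the golden rule for all of them. The passage from these conditions to stability combines existing methods, credited in Sec. 5.

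The paper is arranged as follows. Sec. 2 gives the kinks and Sec. 3 their internal modes. Sec. 4 proves the golden rule at every order, and Sec. 5 deduces stability. Sec. 6 lists what remains open.

## 2 Kink Solutions and Their Stability Operators

We measure $t$ and $x$ in units of $1/\mu$, where $\mu$ is the vacuum mass. Eq. (1) becomes

$$\phi_{tt}-\phi_{xx}+W'(\phi)=0,\qquad W=(V-\min V)/\mu^2.\tag{2}$$

A kink solves $H'=\sqrt{2W(H)}$ and joins adjacent vacua. Since $V$ is even about $0$ and about $2K(m)$, a shift of $\phi$ makes $W$ even and $H$ odd. With $S=-H''/H'$, the stability operator and the potential of its partner $(\partial_x+S)(-\partial_x+S)$ are

$$L=-\partial_x^2+W''(H)=(-\partial_x+S)(\partial_x+S),\qquad P=S^2+S'=\Big(\frac{W'^2}{W}-W''\Big)(H).$$

The essential spectrum of $L$ is $[1,\infty)$. Its eigenvalues are $0=\omega_0^2<\omega_1^2<\dots<\omega_N^2<1$, with real eigenfunctions $\psi_j$ of parity $(-1)^j$. Those with $j\ge1$ are the internal modes.

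**Case I: $0<m<1/2$**

Here $\mu^2=1-2m$. With $c=\mathrm{cn}\,\phi$ and $r=m/(1-m)<1$,

$$V+1=\frac{(1+c)(1+rc)}{1+rc^2},\quad V'^2=\frac{(1+r)(1-c^2)(1-rc^2)^2}{(1+rc^2)^3},\quad V''=\frac{c[r(5+r)c^2-1-5r]}{(1+rc^2)^2}.$$

There is one kink, from $-2K$ to $2K$, and along it

$$P-1=\frac{r(1+c)^2(1-c)\,[3+r+4rc+r(1+3r)c^2]}{(1-r)(1+rc)(1+rc^2)^2}\ge0.\tag{3}$$

This vanishes at the centre and at both ends, so $P$ is not repulsive.

**Case II: $1/2<m<1$**

Put $k=\sqrt m$, $k'=\sqrt{1-m}$, $\lambda=2m-1$ and $\alpha=2kk'=\sqrt{1-\lambda^2}$. The angle $\sigma(\phi)=\frac\pi2+2\arctan(k\,\mathrm{cn}\,\phi/k')$ satisfies

$$\sigma'^2=2(\sin\sigma+\lambda),\qquad\sigma''=\cos\sigma,\qquad\alpha V=-\cos\sigma .$$

Hence $\mu^2=2\lambda/\alpha$ and $W=\sin^2(\sigma/2)/\lambda$. In particular each derivative of $W$ is bounded uniformly as $m\to1$.

There are two vacua in each period, and therefore two kinks. For $q=\cot(\sigma(H)/2)$ the kink equation reads $q'^2=1+q^2+2q/\lambda$, so $q=(-1\pm\alpha\cosh x)/\lambda$. Before the shift of $\phi$, this gives

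$$\mathrm{cn}\,H_\pm=\frac{\pm k-k'\cosh x}{k\cosh x\mp k'}.$$

The kink $H_+$ passes through $0$, and $H_-$ passes through $2K$. Writing $H'=\sqrt\lambda\,h$, we find

$$h^{-2}=\tfrac12\lambda^2(1+q^2)=1\mp\alpha\cosh x+\tfrac12\alpha^2\sinh^2x,\qquad P-1=\frac{q(q^2+3)}{\lambda(1+q^2)^2}.\tag{4}$$

## 3 Internal Modes

We shall need the following two conditions.

**(A)** $L\psi=\psi$ has no nonzero bounded solution.

**(B)** $1,\omega_1,\dots,\omega_N$ are linearly independent over $\mathbb Q$.

### 3.1 Kinks Without Internal Modes

Suppose that $P-1\ge f'+f^2$ for a smooth, exponentially decaying $f$, with strict inequality somewhere. Let $\psi\neq0$ be a bounded solution of $L\psi=\omega^2\psi$ with $0<\omega\le1$. Then $u=\psi'+S\psi$ is a nonzero bounded solution of $-u''+Pu=\omega^2u$, and $u'$ decays. This gives the contradiction

$$0=\int(u'-fu)^2+(P-\omega^2-f'-f^2)u^2>0 .$$

So $N=0$ and (A) holds. For $m<1/2$ we take $f=0$, by Eq. (3).

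For $H_+$ with $m\le3/4$ we have $\lambda\le\frac12$ and $q\ge\sqrt3-2$. We take $f=-\frac34q'/(1+q+q^2)$ and obtain

$$\tfrac43(1+q+q^2)^2(P-1-f'-f^2)=\frac{F}{2\lambda}+\Big(\frac1{2\lambda}-1\Big)\big(\tfrac74+q+\tfrac34q^2+q^3\big),$$

$$F=\tfrac83qB+\tfrac14-6q-\tfrac{27}4q^2-q^3,\qquad B=(q^2+3)\Big(1+\frac q{1+q^2}\Big)^2 .$$

The last term of the first line is nonnegative, so it suffices to show $F>0$.

- For $q\ge0$ we have $B\ge q^2+2q+3$. Hence $F\ge\frac53q^3-\frac{17}{12}q^2+2q+\frac14>0$.
- For $q<0$ put $v=|q|/(1+q^2)\le\frac14$. Then $(1-v)^2\le1-\frac74v$ and $\frac74(q^2+3)v\ge5|q|$, so $B\le q^2+5q+3$. Hence $F\ge\frac53q^3+\frac{79}{12}q^2+2q+\frac14\ge6q^2+2q+\frac14>0$.

### 3.2 Monotonicity of the Frequencies For $1/2<m<1$

With $\psi=h\chi$, the Rayleigh quotient of $L$ is $\int h^2\chi'^2/\int h^2\chi^2$. On each half-line we change to a variable $v$ whose range does not depend on $m$. We choose it so that, after multiplying $h$ by a constant, $h^2|v_x|$ decreases and $h^2/|v_x|$ increases with $m$ at fixed $v$.

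For $H_-$ take $v=h^2/h(0)^2$ and $p=(1-\alpha)/2$, which increases with $m$. Then $|v_x|=2v|S|$, and

$$S^2=(1-vp)\Big(1-\sqrt{v(1-vp)/(1-p)}\Big)$$

decreases with $p$.

For $H_+$ normalize $h^2=1/(1+q^2)$. Where $q\ge0$ take $v=q$, so that $v_x^2=1+v^2+2v/\lambda$ decreases with $m$. Where $q<0$ take $v=q/\sqrt a\in[-1,0]$, with $a=(1-\alpha)/(1+\alpha)$. Then $h^2=1/(1+av^2)$ and $v_x^2=(1-|v|)(1-a|v|)/a$ both decrease with $a$, while

$$\partial_a\log(h^2/|v_x|)\ge\frac1{2a}-\frac1{1+a}>0 .$$

By the min-max principle, *each $\omega_j$ is nonincreasing in $m$*. The $j$-th mode therefore exists on an open interval ending at $m=1$, if it exists at all. Being a simple eigenvalue, $\omega_j^2$ is analytic there.

### 3.3 The Limit $m\to1$

Put $T=\log(2/\alpha)$, $s=x-T$, $\varepsilon=1/T$ and $\zeta=e^{-2T}=m(1-m)$. Eq. (4) becomes

$$h^{-2}=1\mp(e^s+\zeta e^{-s})+\tfrac12(e^s-\zeta e^{-s})^2.\tag{5}$$

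The kink thus has nearly constant slope on $|x|<T$, ended by two walls. At fixed $s$, $h$ tends to $h_0=(1\mp e^s+\frac12e^{2s})^{-1/2}$. With $\varpi=\min(1,e^s)$ we have, uniformly for $x\ge0$ and $m$ near 1,

$$h\asymp\min(1,e^{-s}),\qquad|\partial_x^lS|\le C_l\varpi,\qquad|W''(H)-\mathbf 1_{s>0}|\le Ce^{-|s|}.\tag{6}$$

Consider the solution of $L\psi=\psi$ which tends to 1 at $+\infty$. By (6), its Prüfer angle is bounded at $x=T$ and changes by $T+O(1)$ across $[0,T]$. Sturm's theorem gives $N=2T/\pi+O(1)$, which is the count in the Theorem.

Condition (A) fails only when the angle at $x=0$ is a multiple of $\pi/2$. That angle is analytic in $m$ and unbounded, so *(A) holds outside a discrete subset of $(1/2,1)$*.

**Quantization of the Low Modes**

With $\psi=h\chi$, the equation $L\psi=\omega^2\psi$ is

$$\chi'=\omega h^{-2}\tilde\chi,\qquad\tilde\chi'=-\omega h^2\chi.\tag{7}$$

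For small $\omega$, the solution with $h\chi\in L^2(0,\infty)$ and $\chi(T)=1$ is found on $s\ge0$ by iterating

$$\chi=1+\omega\int_0^sh^{-2}\tilde\chi,\qquad\tilde\chi=\omega\int_s^\infty h^2\chi.\tag{8}$$

At fixed $s$ it is analytic in $(\omega,\zeta)$ near $(0,0)$.

To carry it to $x=0$, put $w=e^s$. The coefficients of (7) are analytic on the annulus $10|\zeta|\le|w|\le\frac1{10}$. The monodromy around its outer circle is $I+\omega M(\omega,\zeta)$, where $M$ is analytic and $M(0,0)$ has the distinct eigenvalues $\pm2\pi$.

Hence there are Floquet solutions $e^{\pm i\nu s}\mathbf p_\pm(w)$, analytic in $(\omega,\zeta)$ on that circle. We normalize the first component of $\mathbf p_\pm$ to have constant Laurent coefficient 1. At $\omega=\zeta=0$ we have $\mathbf p_\pm=(1,\pm i)$.

The reflection $x\to-x$ is $w\to\zeta/w$, and it gives $\mathbf p_-(w)=\mathrm{diag}(1,-1)\,\mathbf p_+(\zeta/w)$. So $\mathbf p_\pm$ is close to $(1,\pm i)$ on both boundary circles, and by the maximum principle on the whole annulus.

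Write the coefficients of the solution (8) in this basis as $\frac12\rho\,e^{\mp i\Delta}$, with $\rho$ near 1. At $x=0$, that is at $w=\sqrt\zeta$, we get

$$\chi(0)=C_1\cos\Theta,\qquad\tilde\chi(0)=C_2\sin\Theta,\qquad\Theta=\nu(\omega,\zeta)T+\Delta(\omega,\zeta),\tag{9}$$

with $C_1,C_2$ near 1. The functions $\nu$ and $\Delta$ are analytic, odd in $\omega$, and real for real arguments. For large $T$, $\Theta$ increases with $\omega$ on a fixed interval about 0. Thus, for each fixed $j$,

$$\Theta(\omega_j)=j\pi/2,\qquad\omega_j=j\pi\varepsilon/2+O(\varepsilon^2).\tag{10}$$

We need two coefficients of $\Theta$. First, Eq. (4) gives $W''(H)=S^2-S'=\pm\frac\alpha2\cosh x+O(\alpha^2)$. The $\alpha^2$ term has mean $-\alpha^2/8$ over the period $2\pi i$. Substituting $\psi=e^{i\nu x}(1+c_+e^x+c_-e^{-x}+\dots)$ in $L\psi=\omega^2\psi$ gives

$$\omega^2-\nu^2=-\frac{\alpha^2}8+\frac{\alpha^2}{16}\Big(\frac1{1+2i\omega}+\frac1{1-2i\omega}\Big)+O(\alpha^4).$$

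Since $\alpha^2=4\zeta$,

$$\nu=\omega+\frac{\zeta\omega}{1+4\omega^2}+O(\zeta^2).\tag{11}$$

Second, at $\zeta=0$ the angle $\theta=\arg(\chi+i\tilde\chi)$ satisfies

$$\theta'=-\omega\big[h_0^2+(h_0^{-2}-h_0^2)\sin^2\theta\big],\qquad\theta(\infty)=0,\qquad\Delta=\lim_{s\to-\infty}(\theta+\omega s).$$

The coefficient of $\omega^3$ in $\Delta(\omega,0)$ is therefore

$$\Delta_3=\int_{\mathbb R}(h_0^{-2}-h_0^2)Q^2\,ds,\qquad Q(s)=\int_s^\infty h_0^2 .$$

For $H_-$ we have $h_0<1$, so $\Delta_3>0$.

For $H_+$ the integrand is positive only when $e^s>2$. There $h_0<1$ and $-h_0'/h_0\ge1$, so $Q\le h_0^2/2$ and this region contributes at most $1/8$. On $\frac12\le e^s\le1$ we have $h_0^2\ge\frac85$ and $Q\ge\log2$. That interval contributes at most $-\frac{39}{40}(\log2)^3<-0.3$, so $\Delta_3<0$.

For a multi-index $\mathbf a=(a_1,a_2,\dots)$ write $|\mathbf a|=\sum a_j$ and $[\mathbf a]=\sum ja_j$. If $|\mathbf a|\ge2$, Eqs. (10) and (11) give

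$$\Theta(\mathbf a\cdot\omega)-\frac\pi2[\mathbf a]=\Delta_3\Big(\frac{\pi\varepsilon}2\Big)^3\Big([\mathbf a]^3-\sum a_jj^3\Big)+O(\varepsilon^4).\tag{12}$$

For both kinks this detuning is exactly of order $\varepsilon^3$.

### 3.4 Rational Independence

Suppose that $\sum_jn_j\omega_j=n_0$ on an interval of $m$, where the $n_j$ are integers. By analyticity the relation holds up to $m=1$, and then $n_0=0$ by (10).

Let $\mathcal F(u,\varepsilon,\zeta)$ be the analytic solution of $\nu(\mathcal F,\zeta)+\varepsilon\Delta(\mathcal F,\zeta)=u$ near the origin. It is odd in $u$, and $\omega_j=\mathcal F(j\pi\varepsilon/2,\varepsilon,\zeta)$. The analytic function $\sum n_j\mathcal F(j\pi\varepsilon/2,\varepsilon,\zeta)$ vanishes on the curve $\zeta=e^{-2/\varepsilon}$. It must then vanish identically, since otherwise its lowest power of $\zeta$ would dominate on that curve.

By (11), $\partial_\zeta\mathcal F(u,0,0)=-u/(1+4u^2)$, and all odd Taylor coefficients of this function are nonzero. For odd $d$, the coefficient of $\zeta\varepsilon^d$ in $\mathcal F(j\pi\varepsilon/2,\varepsilon,\zeta)$ is therefore an odd polynomial in $j$ of degree exactly $d$. By induction, $\sum n_jj^d=0$ for every odd $d$. Vandermonde's determinant then gives $n_j=0$ for all $j$.

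Each nontrivial relation thus holds only at isolated values of $m$, and *(B) holds outside a countable set*.

## 4 The Golden Rule at Every Order

Substitute the power series $\phi=H+\sum_{\mathbf a\ne0}z^{\mathbf a}e^{i\mathbf a\cdot\omega t}\phi_{\mathbf a}(x)$ in Eq. (2), with $\phi_{e_j}=\psi_j$ for the unit multi-indices $e_j$. For $|\mathbf a|\ge2$ we get

$$\big(L-(\mathbf a\cdot\omega)^2\big)\phi_{\mathbf a}=-G_{\mathbf a}.\tag{13}$$

Here $G_{\mathbf a}$ is the coefficient of $z^{\mathbf a}$ in $W'(H+\sum_{0<\mathbf b<\mathbf a}z^{\mathbf b}\phi_{\mathbf b})$, and multi-indices are ordered componentwise. When $\mathbf a\cdot\omega<1$ is not an eigenfrequency, (13) has a unique decaying solution. Both $\phi_{\mathbf a}$ and $G_{\mathbf a}$ have parity $(-1)^{[\mathbf a]+|\mathbf a|+1}$.

Let $\eta_{\mathbf n}$ solve $L\eta=(\mathbf n\cdot\omega)^2\eta$ with the parity of $G_{\mathbf n}$, normalized by $\eta(0)=1$ or $\eta'(0)=1$. Put

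$$\Gamma_{\mathbf n}=\int_{\mathbb R}G_{\mathbf n}\eta_{\mathbf n}\,dx .$$

Let $\mathcal R$ be the finite set of $\mathbf n$ such that $\mathbf n\cdot\omega>1$ and $\mathbf a\cdot\omega<1$ for all $\mathbf a<\mathbf n$. The golden rule is the condition

**(C)** $\Gamma_{\mathbf n}\ne0$ for every $\mathbf n\in\mathcal R$.

### 4.1 Continuation to $m=1$

Fix $\mathbf n$ with $|\mathbf n|\ge2$. Consider the values of $m$ at which its modes exist and $\mathbf a\cdot\omega<1$ for all $\mathbf a<\mathbf n$. By Sec. 3.2 they form an open interval $I_{\mathbf n}$ ending at 1.

Put $\kappa_{\mathbf a}=\sqrt{\max(0,1-(\mathbf a\cdot\omega)^2)}$. Up to an arbitrarily small loss in the exponent, $\phi_{\mathbf a}$ decays like $e^{-\kappa_{\mathbf a}|x|}$ and $\eta_{\mathbf n}$ grows at most like $e^{\kappa_{\mathbf n}|x|}$. Every term of $G_{\mathbf n}$ has at least two factors $\phi_{\mathbf a}$, each with $\kappa_{\mathbf a}>0$ and $\kappa_{\mathbf a}\ge\kappa_{\mathbf n}$. The integral $\Gamma_{\mathbf n}$ therefore converges locally uniformly, also for nearby complex $m$, *even when $\mathbf n\cdot\omega<1$*.

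Poles can occur only at the isolated resonances of Sec. 3.4. So $\Gamma_{\mathbf n}$ is meromorphic on $I_{\mathbf n}$, and it suffices to show that $\Gamma_{\mathbf n}\neq0$ for $m$ near 1.

The reason for this is that a slowly displaced wall has an exponential tail containing every harmonic of its motion. The difficulty is that the $\omega_j$ become nearly equally spaced, as in the two-dimensional bag model [9]. Eq. (13) then has the small divisors (12). We control them by a hodograph transformation.

### 4.2 Coordinates Adapted to the Field

We work with series $\sum_{\mathbf a\le\mathbf n}f_{\mathbf a}(\xi)z^{\mathbf a}e^{i\mathbf a\cdot\omega\tau}$, discarding all other monomials in $z$. Smooth functions act on them by finite Taylor expansion, so the chain rule holds and no question of convergence arises.

Let $\beta,r,g$ be such series, without constant terms, which satisfy

$$g_\xi=-S(e^{2r}-1),\qquad\beta_\xi=e^{-g}r_\tau,\qquad r_\xi=e^{-g}\beta_\tau+S(e^{2r}-1),\qquad g|_{\xi=0}=0,\tag{14}$$

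where $S=S(\xi)$. Then the forms $d(x\pm t)=e^{r\pm\beta}(d\xi\pm e^gd\tau)$ are closed. All frequencies $\mathbf a\cdot\omega$ with $\mathbf a\neq0$ are positive, so these forms integrate to

$$x-\xi=\partial_\tau^{-1}(e^{r+g}\sinh\beta),\qquad t-\tau=\partial_\tau^{-1}(e^{r+g}\cosh\beta-1).\tag{15}$$

The metric is $dx^2-dt^2=e^{2r}(d\xi^2-e^{2g}d\tau^2)$. Hence $\phi=H(\xi)$ obeys

$$\phi_{xx}-\phi_{tt}=e^{-2r-g}(e^gH')_\xi=-SH'=W'(H).$$

Inverting (15), we obtain a series solution $H(\xi(t,x))$ of Eq. (2). By (12), no $\mathbf a\cdot\omega$ with $|\mathbf a|\ge2$ and $\mathbf a\le\mathbf n$ is an eigenfrequency when $m$ is near 1. So if the coefficients of this solution decay, they are the $\phi_{\mathbf a}$.

### 4.3 Control of the Small Divisors

Now let $s=\xi-T$. Write $f=\mathcal O(\varepsilon^p)$ if, for every $\vartheta>0$, $f$ and each of its derivatives are bounded by $C\varepsilon^pe^{\vartheta|s|}$ on $\xi\ge0$ once $m$ is close enough to 1. The constant may depend on $\vartheta$ and on the derivative, but not on $m$. We write $\varpi\mathcal O(\varepsilon^p)$ when the bounds contain the extra factor $\varpi$.

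We solve (14) by induction on $d=|\mathbf a|$, with the estimates

$$\begin{aligned}
d\text{ odd}:&\quad\beta_{\mathbf a}=\mathcal O(\varepsilon^d),&r_{\mathbf a}&=\mathcal O(\varepsilon^{d+1}),&g_{\mathbf a}&=\varpi\mathcal O(\varepsilon^{d+1}),\\
d\text{ even}:&\quad\beta_{\mathbf a}=\mathcal O(\varepsilon^{d+2}),&r_{\mathbf a}&=\mathcal O(\varepsilon^{d+2}),&g_{\mathbf a}&=\varpi\mathcal O(\varepsilon^{d+2}).
\end{aligned}\tag{16}$$

The bound on $g_{\mathbf a}$ follows from those on $r$ by integrating the first equation of (14) and using (6). With $\Omega=\mathbf a\cdot\omega\asymp\varepsilon$, the other two equations read

$$\beta_{\mathbf a}'=i\Omega r_{\mathbf a}+f_1,\qquad(h^2r_{\mathbf a})'=h^2(i\Omega\beta_{\mathbf a}+f_2).\tag{17}$$

Here $f_1$ and $f_2$ are the $\mathbf a$-coefficients of $(e^{-g}-1)r_\tau$ and of $(e^{-g}-1)\beta_\tau+S(e^{2r}-1-2r)$.

The system (14) is invariant under $(\xi,\beta,z_j)\to(-\xi,-\beta,(-1)^{j+1}z_j)$. We impose this symmetry and work on $\xi\ge0$. The boundary condition is then $r_{\mathbf a}(0)=0$ if $[\mathbf a]+d$ is odd, and $\beta_{\mathbf a}(0)=0$ if it is even.

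**The homogeneous solution.** The pair $(\chi,-ih^{-2}\tilde\chi)$ from (8), taken at frequency $\Omega$, solves (17) with $f_1=f_2=0$. Since $\Omega T$ is bounded, it is bounded on $[0,T]$. Eq. (8) then gives $\chi=1+\mathcal O(\varepsilon)$ and $h^{-2}\tilde\chi=\mathcal O(\varepsilon)$.

For $\mathbf a=e_j$ we take $i\omega_j$ times this pair. It satisfies the boundary condition and (16).

**The sources.** Let $d\ge2$. Every term of $f_1$ and $f_2$ contains a factor $g$ or $S$, and hence a factor $\varpi$. It also contains at least two factors from among $g,r,r_\tau,\beta_\tau$.

By (16), such a factor of degree $d'$ is $\mathcal O(\varepsilon^{d'+1})$, and it is $\mathcal O(\varepsilon^{d'+2})$ if $d'$ is even. When $d$ is odd, either there are at least three factors or one of them has even degree. Therefore

$$f_1,f_2=\varpi\mathcal O(\varepsilon^p),\qquad p=d+2\ \ (d\text{ even}),\qquad p=d+3\ \ (d\text{ odd}).$$

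**A particular solution.** On $\xi\ge T$ we solve

$$\beta_{\mathbf a}=\int_T^\xi(i\Omega r_{\mathbf a}+f_1),\qquad r_{\mathbf a}=-h^{-2}\int_\xi^\infty h^2(i\Omega\beta_{\mathbf a}+f_2).$$

For small $\Omega$ this is a contraction in the norm $\sup e^{-\vartheta s}|\cdot|$. We continue the solution to $[0,T]$ by Gronwall's inequality. There $\int(\Omega+|S|)$ is bounded and $\int|f_i|\le C\varepsilon^p$. The result is $\mathcal O(\varepsilon^p)$, and it is bounded by $C\varepsilon^p$ at $\xi=0$. Derivatives are estimated from the equations.

**The boundary condition.** We add a multiple of the homogeneous solution. By (9) and (12), its relevant boundary value has size $\asymp1$ for even $d$ and $\asymp\varepsilon^3$ for odd $d$. The required multiple is thus $O(\varepsilon^{d+2})$ for even $d$ and $O(\varepsilon^d)$ for odd $d$. This proves (16).

### 4.4 Nonvanishing of $\Gamma_{\mathbf n}$

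Eqs. (15) and (16) give $x-\xi=\sum_jz_je^{i\omega_j\tau}+\mathcal O(\varepsilon)$ and $t-\tau=\mathcal O(\varepsilon)$, coefficient by coefficient. Every derivative of $x-\xi$ is $\mathcal O(\varepsilon)$. The inverse map therefore has the form $\xi=x-\sum_jz_je^{i\omega_jt}+\mathcal O(\varepsilon)$. Since $|H^{(l)}|\le C_lh$ for $l\ge1$,

$$\phi_{\mathbf a}=\frac{(-1)^{|\mathbf a|}}{\mathbf a!}H^{(|\mathbf a|)}+h\,\mathcal O(\varepsilon),\qquad0<\mathbf a\le\mathbf n.\tag{18}$$

These coefficients decay, as required. Eq. (18) fixes a normalization of the $\psi_j$, which affects $\Gamma_{\mathbf n}$ only by a nonzero factor.

By (18), $|G_{\mathbf n}|\le Ce^{-3s/2}$ for $s\ge0$, uniformly in $m$. Using (6) and $\kappa_{\mathbf n}\le1$, the Volterra equation from $+\infty$ gives a solution $\tilde\phi$ of (13) with $|\tilde\phi|+|\tilde\phi'|\le Ce^{-3s/2}$. This bound is also uniform in $m$.

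The difference $\phi_{\mathbf n}-\tilde\phi$ is a decaying solution of the homogeneous equation. By Green's formula and parity,

$$\tfrac12\Gamma_{\mathbf n}=\lim_{x\to\infty}(\phi_{\mathbf n}'\eta_{\mathbf n}-\phi_{\mathbf n}\eta_{\mathbf n}'),$$

which is the Wronskian of that difference with $\eta_{\mathbf n}$. As $\mathbf n\cdot\omega$ is not an eigenfrequency, $\Gamma_{\mathbf n}=0$ forces $\phi_{\mathbf n}=\tilde\phi$.

Suppose this happened along a sequence $m\to1$. Then (18) would give $|h_0^{(|\mathbf n|-1)}(s)|\le Ce^{-3s/2}$ for all $s\ge0$. But $|h_0^{(l)}(s)|\sim\sqrt2\,e^{-s}$ for every $l$, a contradiction.

Hence each $\Gamma_{\mathbf n}$ has only isolated zeros in $I_{\mathbf n}$. *For both kinks, (A), (B) and (C) hold outside a countable set of $m$.*

## 5 Kink Stability

It remains to show that (A), (B) and (C) imply asymptotic stability. When $N=0$ only (A) is needed. We use the refined profiles of [6], the virial method of [3, 4], and Kato smoothing in place of repulsivity as in [10]. We also use a velocity corrected by the conserved momentum, in the spirit of [7]. We give the argument because none of these papers states the criterion we need.

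### 5.1 Decomposition of the Solution

Let $\mathcal B=\{\mathbf a:\mathbf a\cdot\omega<1\}$, and put $Z=\sum_{\mathbf n\in\mathcal R}|z^{\mathbf n}|$ for $z\in\mathbb C^N$. We seek

$$\Phi(z,x)=\sum_{\mathbf a,\mathbf b\in\mathcal B}z^{\mathbf a}\bar z^{\mathbf b}\phi_{\mathbf{ab}}(x),\qquad\tilde\omega_j=\omega_j+\sum_{\mathbf b\ne0}\omega_{j\mathbf b}|z^{\mathbf b}|^2,$$

with real coefficients satisfying $\phi_{\mathbf{ab}}=\phi_{\mathbf{ba}}$, $\phi_{00}=H$ and $\phi_{\mathbf a0}=\phi_{\mathbf a}$. Let $z_j$ rotate with frequency $\tilde\omega_j$ and insert $\Phi$ in Eq. (2). We cancel the monomials with $\mathbf a,\mathbf b\in\mathcal B$ by induction on their degree.

Each step inverts $L-((\mathbf a-\mathbf b)\cdot\omega)^2$ below the threshold, and parities propagate as in Sec. 4. By (B), a kernel appears in only two cases.

- If $\mathbf a=\mathbf b$, the source is odd and hence orthogonal to $H'$. We take the odd solution.
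- If $\mathbf a=\mathbf b+e_j$, or the reverse, the source contains the term $2\omega_j\omega_{j\mathbf b}\psi_j$. We choose $\omega_{j\mathbf b}$ to make the equation solvable.

Every remaining monomial is divisible by some $z^{\mathbf n}$ or $\bar z^{\mathbf n}$ with $\mathbf n\in\mathcal R$. The set $\mathcal R$ contains a pure power of each $z_j$, which controls the Taylor remainder. The residual is therefore $\sum_{\mathcal R}(z^{\mathbf n}+\bar z^{\mathbf n})G_{\mathbf n}+O(|z|Z)$, and it decays exponentially in $x$.

With $\xi=x-y$ and $\gamma=(1-c^2)^{-1/2}$, put $\Psi_1=\Phi(ze^{-i\tilde\omega c\gamma\xi},\gamma\xi)$. This is the Lorentz boost of the approximate solution when the *defects*

$$\dot y-c,\qquad\dot c,\qquad\dot z_j-i\tilde\omega_jz_j/\gamma$$

vanish. Let $\Psi_2$ be the time derivative of $\Psi_1$ in that case.

Fix a small $\kappa_0\in(0,1)$. We call a function *localized* if it and its derivative are $O(e^{-3\kappa_0|\xi|})$. All the decaying profiles above are localized.

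Orbital stability [3, Theorem 1] states that the solution is global and that its $H^1\times L^2$ distance to the translates of $(H,0)$ stays below a constant times the initial distance. At $c=z=0$, the parameter derivatives of $(\Psi_1,\Psi_2)$ form a basis of $(\mathrm{span}\{\psi_j\})^2$. The implicit function theorem thus gives $C^1$ parameters $y,c,z$ with

$$\phi=\Psi_1+u,\qquad\phi_t=\Psi_2+p,\qquad u,p\perp\psi_0(\xi),\dots,\psi_N(\xi).$$

Moreover $|c|+|z|+\|u\|_{H^1}+\|p\|_{L^2}\le\delta$, where $\delta$ is as small as we wish.

Put $\mathcal W=W(\Psi_1+u)-W(\Psi_1)-W'(\Psi_1)u$. Then

$$u_t=p+F_1,\qquad p_t=u_{xx}-\mathcal W_u+F_2,\qquad\mathcal W_u=W''(H(\xi))u+O(\delta|u|),\tag{19}$$

where $F_1,F_2$ collect the residual and the terms linear in the defects. For a large constant $A$ define

$$\ell^2=\int e^{-2\kappa_0|\xi|}u^2,\qquad J^2=\int_{|\xi|\le2A}(u_x^2+A^{-2}u^2),\qquad X^2=Z^2+\int e^{-4|\xi|/A}(u^2+u_x^2+p^2).$$

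Differentiating the orthogonality conditions shows that the defects are $O(X)$ and that $\langle F_i,\psi_j\rangle=O(\delta X)$. Let $P_c$ be the projection orthogonal to the $\psi_j$. It follows that

$$F_1\ \text{ and }\ F_2+\mathcal G\ \text{ are localized and of size }O(\delta X),\qquad\mathcal G=\sum_{\mathbf n\in\mathcal R}(z^{\mathbf n}+\bar z^{\mathbf n})P_cG_{\mathbf n}.\tag{20}$$

Below, $\|\cdot\|$ is the norm of $L^2(0,t_1)$. The symbol $\mathcal E$ denotes any quantity bounded by $C_A\delta(1+\|X\|^2)$. Constants $C$ do not depend on $A,\delta,t_1$, and $C_A$ may depend on $A$. The identities are justified for finite-energy solutions by the usual density argument.

### 5.2 The Virial Estimate

Put $e=\frac12(p^2+u_x^2)+\mathcal W$, $j=-pu_x$ and $\Sigma=e-2\mathcal W$. By (19), $e_t+j_x=q_0$ and $j_t+\Sigma_x=q_1$, where

$$q_0=pF_2+u_xF_{1,x}+\mathcal W_uF_1+\mathcal W_{\Psi_1}\Psi_{1,t},\qquad q_1=-u_xF_2-pF_{1,x}-\mathcal W_{\Psi_1}\Psi_{1,x}.$$

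Since $\mathcal W_{\Psi_1}=O(u^2)$, we have $\int(1+|\xi|)(|q_0|+|q_1|)\le CX^2$.

Subtract $e$ and $j$ from the exactly conserved energy and momentum densities of $\phi$. In the differences $e_K$ and $j_K$, every term has a localized factor. Define

$$v=\frac{\int j_K}{\int e_K},\qquad y_*=\frac{\int x\,e_K}{\int e_K}.$$

The conservation laws give

$$|v|+|y_*-y|\le C\delta,\qquad|\dot v|+|\dot y_*-v|\le CX^2.\tag{21}$$

In this subsection the weights are functions of $x-y_*$. Let $\varrho=(\cosh)^{-1/A}$, and let $a$ be the odd primitive of $\varrho^2$. Put $D=u_x+vp$ and

$$I=\int a(j-ve)-\frac{1-v^2}2\int a'up .$$

We use the identity $\Sigma-2vj+v^2e=D^2+\frac{1-v^2}2(p^2-u_x^2-2\mathcal W)$ and the bound $|u\mathcal W_u-2\mathcal W|\le C|u|^3$. Integrating the term $au_x\mathcal G$ by parts, we find

$$\dot I=\int\Big(a'D^2+\frac{1-v^2}2a''uD\Big)+O\Big(\int\varrho^2|u|^3+\ell^2+Z^2+C_A\delta X^2\Big).\tag{22}$$

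Put $w=\varrho u$ and $\mathcal Dw=\varrho D+(1-v^2)\varrho'u$. Up to errors controlled by (20) and (21), $\mathcal Dw$ equals $(\partial_x+v\partial_t)w$. Let $l=2$ or $3$, and let $b$ be a weight with $(|b|+|b'|)\varrho^l\le C_A$. Integration by parts in $x$ and $t$ gives

$$l\iint b\,|w|^{l-2}w\,\mathcal Dw=-\iint(1-v^2)b'|w|^l+\mathcal E.\tag{23}$$

A further factor $1-v^2$ may be inserted on both sides. We apply (23) three times.

1. The first integrand in (22) equals $(\mathcal Dw)^2-(1-v^2)(\varrho'/\varrho)\,w\,\mathcal Dw$. Take $l=2$ and $b=\varrho'/\varrho$, so that $b'=-A^{-1}\mathrm{sech}^2$. The second term then contributes $O(\|\ell\|^2)+\mathcal E$.
2. Take $l=3$ and $b$ odd with $b'=1/\varrho$, so that $|b|\le CA/\varrho$. Cauchy–Schwarz and $|u|\le\delta$ give $\iint\varrho^2|u|^3\le CA^2\delta\iint(\mathcal Dw)^2+\mathcal E$.
3. Take $l=2$ and $b$ odd, with $b'$ equal to $\varrho^2$ minus a multiple of a fixed even bump, chosen so that $\int b'=0$. Then $|b|\le CA\varrho^2$, and $\iint\varrho^4u^2\le CA\|\ell\|^2+CA^2\iint(\mathcal Dw)^2+\mathcal E$.

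Since $|I|\le C_A\delta^2$, steps 1 and 2 give $\iint(\mathcal Dw)^2\le C(\|\ell\|^2+\|Z\|^2)+\mathcal E$.

Differentiating $\int\varrho^4up$ in time gives

$$\iint\varrho^4p^2\le C\iint\varrho^4(u_x^2+u^2)+C\|Z\|^2+\mathcal E .$$

Together with $u_x=D-vp$ and step 3, this controls $X$.

On $|\xi|\le2A$ we have $\varrho\asymp1$ and $w_x=\mathcal Dw+O(\delta(|p|+|u|))$. There also $|w|\le C\ell+CA^{1/2}\|w_x\|_{L^2(|\xi|\le2A)}$, which controls $J$. Altogether,

$$\|J\|^2+A^{-2}\|X\|^2\le C(\|\ell\|^2+\|Z\|^2)+\mathcal E.\tag{24}$$

### 5.3 Decay Near the Kink

Let $\chi$ now denote a smooth cutoff in $\xi/A$, equal to 1 for $|\xi|\le A$ and to 0 for $|\xi|\ge2A$. As functions of $(t,\xi)$, $U=\chi u$ and $\Pi=\chi p$ satisfy

$$U_t=\Pi+E_1,\qquad\Pi_t=-LU-\chi\mathcal G-\mathcal K+E_2+\partial_\xi E_3,\qquad\mathcal K=2\chi'u_\xi+\chi''u.\tag{25}$$

The terms $E_i$ and $\mathcal K$ are supported in $|\xi|\le2A$. Their spatial $L^2$ norms are $O(\delta X)$ and $O(J/A)$ respectively.

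For nonreal $\omega$, the kernel $R(\xi,\xi')$ of $(L-\omega^2)^{-1}P_c$ obeys

$$(1+|\omega|)|R|+|\partial_{\xi'}R|\le C(1+|\xi|).\tag{26}$$

To see this, let $k^2=\omega^2-1$ with $\mathrm{Im}\,k>0$. The Jost solutions satisfy [11]

$$|f_\pm|+\frac{|f_\pm'|}{1+|k|}\le Ce^{\mp\xi\,\mathrm{Im}\,k}\big(1+\max(0,\mp\xi)\big).$$

By (A), their Wronskian has modulus at least $c(1+|k|)$, with $c>0$, outside small discs around the eigenvalues. This proves (26) outside the discs. Inside them $R$ is analytic, and the maximum principle applies.

Multiply $(U,\Pi)$ by a function of time which rises from 0 to 1 on $[0,1]$. This removes the initial data at a cost $\mathcal E$. Next, set the sources in (25) to zero after $t_1$ and take the Fourier–Laplace transform in time. By (26) and Plancherel's theorem, the norm of $e^{-\kappa_0|\xi|}P_cU$ in $L^2_{t,\xi}$ is bounded by the $L^1_\xi L^2_t$ norms of the sources. The term $\mathcal K$ contributes at most $CA^{-1/2}\|J\|$.

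Since $P_cu=u$, the difference $u-P_cU=P_c(1-\chi)u$ contributes at most $Ce^{-\kappa_0A/2}X$ to $\ell$. Using (24),

$$\|\ell\|^2\le C\|Z\|^2+CA^{-1}(\|\ell\|^2+\|Z\|^2)+\mathcal E.\tag{27}$$

### 5.4 Damping of the Internal Modes

Let $\mathbf n\in\mathcal R$ and $\Omega=\mathbf n\cdot\omega>1$. Then $\eta_{\mathbf n}$ and $\eta_{\mathbf n}'$ are bounded, and $\eta_{\mathbf n}$ is orthogonal to every $\psi_j$. By (25), the quantity $B=\int\eta_{\mathbf n}(\Pi+i\Omega U)\,d\xi$ satisfies $|B|\le C_AX$ and

$$\dot B=i\Omega B-\int\chi\eta_{\mathbf n}\mathcal G+O(A^{-1/2}J+C_A\delta X).$$

Because $|\mathbf n|\ge2$, the bound on the defects gives $\frac d{dt}z^{\mathbf n}=i\Omega z^{\mathbf n}+O(\delta X)$.

We integrate $\frac d{dt}(\bar z^{\mathbf n}B)$ over $[0,t_1]$. The coefficient of $|z^{\mathbf n}|^2$ tends to $-\Gamma_{\mathbf n}$ as $A\to\infty$, and this is nonzero by (C). By (B), every other product of monomials oscillates at a nonzero frequency. Each such product is therefore a time derivative up to $O(\delta X^2)$.

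Summing over $\mathcal R$ gives $\|Z\|^2\le CA^{-1/2}\|Z\|\,\|J\|+\mathcal E$. With (24),

$$\|Z\|^2\le CA^{-1}(\|\ell\|^2+\|Z\|^2)+\mathcal E.\tag{28}$$

Choose $A$ large and then $\delta$ small. Eqs. (24), (27) and (28) give $\|X\|^2\le C_A\delta$ for every $t_1$. Thus $X\in L^2(0,\infty)$.

For a large constant $C_0$, the quantity $\sum_{\mathcal R}|z^{\mathbf n}|^2+\int\varrho^4(e+C_0u^2)$ is comparable to $X^2$. Its time derivative is $O(X^2)$. Hence $X\to0$, which means that $z\to0$ and that $(u,p)\to0$ locally in the energy norm. The defects also tend to zero.

By (21), $v$ has a limit $c_+$. The definition of $v$ shows that $v-c\to0$, because a boosted kink has momentum equal to $c$ times its energy. So $c\to c_+$ and $\dot y\to c_+$, and the kink is asymptotically stable.

Combined with Secs. 2–4, this proves the Theorem. ∎

## 6 Summary And Some Open Problems

We have strengthened the linear stability found in [1] to nonlinear asymptotic stability, for all kinks of the family and all but countably many moduli. There are no exceptions for $0<m<1/2$, and none for the kink $H_+$ when $1/2<m\le3/4$. The number of internal modes is unbounded along the family, and Eq. (18) is what verifies the golden rule for all of them at every order. Several questions remain.

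1. The value $m=1/2$ is not covered. The vacuum is then massless, and the argument of Sec. 5 does not apply as it stands.
2. We have not located the exceptional values in $(1/2,1)$, nor shown that stability fails at any of them. Can a kink wobble forever at a threshold resonance or at a zero of some $\Gamma_{\mathbf n}$?
3. The admissible size of the perturbation depends on $m$, and we obtain no decay rate. How does the damping time grow near the two integrable limits?
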